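\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bA{\mathbb{A}}
\newcommand\bP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\rH{\mathrm{H}}
\newcommand\rT{\mathrm{T}}
\newcommand\Sym{\mathrm{S}}
\newcommand\Spec{\mathrm{Spec}}
\newcommand\Chow{\mathrm{Chow}}
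\newcommand\Higgs{\mathrm{Higgs}}
\newcommand\sd{\mathrm{sd}}
\newcommand\ord{\mathrm{ord}}
\newcommand\ch{\mathrm{ch}}
\newcommand\trdeg{\operatorname{trdeg}}

\title{On the Hitchin fibration for birational models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Ng\^o constructed finite Cohen-Macaulayfications of the spectral covers of a surface. We extend their result, after a single birational modification, to varieties of any dimension whose core has dimension at most two, and to all varieties in rank three. We show that the bound on the core is optimal and that the modification cannot be omitted.
\end{abstract}

\section{Introduction}

In \cite{Hitchin}, Hitchin identifies the Higgs bundles on a curve having a given generic characteristic polynomial with the line bundles on a spectral curve. The direct image of such a line bundle is a vector bundle because the spectral curve is flat over the base curve. In higher dimension this flatness is lost. In this paper we study when it can be recovered by blowing up the base.

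Let $X$ be a smooth complex projective variety. A Higgs bundle of rank $n$ is a vector bundle $E$ of rank $n$ with an $\cO_X$-linear map $\theta:E\to E\otimes\Omega^1_X$ such that $\theta\wedge\theta=0$. The joint eigenvalues of $\theta$ form a section of the relative Chow scheme $\Chow_n(\rT^*_X/X)$. Such sections are called spectral data, and they form a scheme of finite type $\cA_{X,n}$. In \cite{CN1}, Chen and Ng\^o factor the Hitchin map through the resulting morphism
\[
\sd_X:\Higgs_{X,n}\to\cA_{X,n}
\]
and attach to each $a\in\cA_{X,n}$ a finite spectral cover $Y_a\subset\rT^*_X$. Let $\cA^\heartsuit_{X,n}$ be the open subset of generically multiplicity free data. When $X$ is a surface and $a\in\cA^\heartsuit_{X,n}$, they construct a finite Cohen-Macaulayfication of $Y_a$ and deduce that $\sd_X^{-1}(a)$ contains its Picard stack. In \cite{CN2} they conjecture that $\sd_X$ is always surjective.

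Surjectivity is proved by Song and Sun for surfaces \cite{SS}, by He and Liu in rank two \cite{HL}, and by Patel and Weissmann for a class of varieties which includes those with $K_X\equiv0$ \cite{PW}. Cyclic spectral data are treated by Sun \cite{Sun}. On the other hand, He, Liu and Zhang give counterexamples in every dimension at least nine \cite{HLZ}.

The space $\cA_{X,n}$ is a birational invariant \cite{SS}, and each of its points comes from a Higgs bundle on some blow-up of $X$, see \cite{PW}. That blow-up depends on the point, and the singularities of $Y_a$ can move with $a$. The natural question is therefore whether \emph{one} smooth birational model of $X$ serves for all spectral data.

The answer is governed by the largest integer $b(X)=p$ such that $\Omega^p_X$ contains an invertible sheaf of Iitaka dimension $p$. By \cite[\S\S2 and 5]{Campana}, this is the dimension of Campana's core of $X$. It is zero exactly for special varieties, and it is at most the Kodaira dimension $\kappa(X)$ when $\kappa(X)\geq0$. It equals $\dim X$ only if $X$ is of general type. We prove the following.

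\begin{enumerate}
\item If $b(X)\leq2$, there is one smooth birational model $X'\to X$ on which every generically multiplicity free spectral cover, of every rank, has a finite Cohen-Macaulayfication. The corresponding fibers contain Picard stacks, and $\sd_{X'}$ is surjective in all ranks. This applies to all varieties with $0\le\kappa(X)\leq2$ and to all threefolds not of general type. For arbitrary $X$, the same conclusions hold in ranks $n\leq3$ (theorem \ref{main}).
\item The bound $2$ is optimal. There is a threefold such that, in all large ranks, surjectivity fails on every smooth projective variety dominating it. Neither birational modifications nor alterations can repair this failure (theorem \ref{moving}).
\item The modification is needed, even when $b(X)=0$ (theorem \ref{special}).
\end{enumerate}
We leave open the smallest rank in which the birational statement fails. By the first result it is at least four.

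In section 2 we view spectral data as multivalued $1$-forms. In section 3 we show that, among the branch divisors of all spectral covers of all ranks, only finitely many are horizontal for a fibration of dimension at most $b(X)$. The Cohen-Macaulayfications are constructed in section 4. The last three sections contain the examples.

We work over $\C$ and with the group $\mathrm{GL}_n$. Points are $\C$-points and varieties are irreducible. A \emph{model} of $X$ is a smooth projective variety with a birational morphism to $X$.

\section{Spectral forms}

In this section we relate the ramification of spectral covers to zeros of $1$-forms. This relation is familiar from the factorization theorems of Katzarkov and Zuo for representations of fundamental groups \cite{Katzarkov,Zuo}.

Let $K=\C(X)$ and fix an algebraic closure $\bar K$. A \emph{place} over a prime divisor $D$ of $X$ is an extension $v$ of $\ord_D$ to $\bar K$. For a tensor $\omega$ with coefficients in $\bar K$, let $v(\omega)$ be the least valuation of its coefficients with respect to a basis of $\Omega^1_{X,D}$. By Gauss's lemma, $v$ is additive on symmetric products.

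\begin{definition}
A form $\omega\in\Omega^1_{K/\C}\otimes_K\bar K$ is \emph{spectral} if $v(\omega)\geq0$ at all places. A nonzero spectral form \emph{vanishes over} $D$ if $v(\omega)>0$ at some place over $D$.
\end{definition}

The spectral forms make up a Galois-stable $\C$-vector space $W_X$. The generic value of a spectral datum is a Galois-stable multiset $[\omega_1,\ldots,\omega_n]$ of forms, which we call its \emph{sheets}. By the closed embedding of \cite[Lemma 2.1]{CN1}, such a multiset comes from $\cA_{X,n}$ if and only if the coefficients of $\prod(T-\omega_i)$ are regular symmetric differentials. By Gauss's lemma, this holds if and only if every $\omega_i$ is spectral.

It follows that spectral data pull back under dominant rational maps and are birationally invariant. It also follows that every spectral datum is a sum of Galois orbits, each of which is a multiplicity free spectral datum.

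\begin{lemma}\label{basic}
Let $L/K$ be a finite extension, and let $\pi:Y\to X$ be a morphism from a smooth projective variety with function field $L$.
\begin{enumerate}
\item A spectral form defined over $L$ is a section of $\pi^*\Omega^1_X$. In particular it is a regular, hence closed, form on $Y$.
\item If $\omega\in\rH^0(Y,\Omega^1_Y)$ and $L/K$ is unramified over $D$, then $v(\omega)\geq0$ at all places over $D$.
\item Suppose that $L$ is generated by the coefficients of the sheets $\omega_i$ of a spectral datum. If $L/K$ is ramified over $D$, then some nonzero difference $\omega_i-\omega_j$ vanishes over $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the coefficients in a local basis of $\Omega^1_X$ are integral over $\cO_X$. In (2), $\pi$ is \'etale over the generic point of $D$. In (3), a nontrivial element $g$ of an inertia group moves some $\omega_i$. As $g$ acts trivially on the residue field, we have $v(\omega_i-g\omega_i)>0$.
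\end{proof}

\begin{lemma}\label{rank}
Let $V\subset W_X$ be a finite dimensional Galois-stable subspace whose $\bar K$-span has dimension $r$. Let $B$ be an effective divisor such that over each component of $B$ some nonzero element of $V$ vanishes. If a line bundle $M$ is numerically equivalent to $B$, then the ratios of sections of $M$ generate a field of transcendence degree at most $r$.
\end{lemma}

\begin{proof}
We may assume $0<r<d=\dim X$. Take $\pi:Y\to X$ as above, with $L$ Galois and $V$ defined over $L$. Choose $\omega_1,\dots,\omega_r\in V$ with $\xi=\omega_1\wedge\cdots\wedge\omega_r\neq0$, and a K\"ahler form $h$ on $X$. For an effective divisor $D$ on $X$ put
\[
I(D)=\int_{\pi^*D}(\sqrt{-1})^{r^2}\,\xi\wedge\bar\xi\wedge\pi^*h^{d-r-1}.
\]
This number depends only on the numerical class of $D$. Since $\xi$ is a section of $\pi^*\Omega^r_X$, the $\pi$-exceptional components contribute nothing. So $I(D)=0$ if and only if $\xi$ restricts to zero on every other component of $\pi^*D$.

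Let $R$ be a non-exceptional component of $\pi^*B$. By Galois stability, some nonzero $\eta\in V$ vanishes along $R$. Suppose that $\xi$ has nonzero restriction to $R$. Near a general point of $R$, primitives $f_1,\ldots,f_r$ of the $\omega_i$ then define a submersion on $Y$ and on $R$. As $\eta\wedge\xi=0$, a primitive of $\eta$ is a function of $f_1,\ldots,f_r$. It is constant on $R$, hence constant, which is absurd. Thus $I(B)=0$.

It follows that $I(D)=0$ for every $D\in|M|$. If $\phi$ is a ratio of two sections of $M$, then $\xi$ restricts to zero on the general level set of $\phi$, that is, $d\phi\wedge\xi=0$. So all these $d\phi$ lie in the $\bar K$-span of $V$.
\end{proof}

\section{Branch divisors and the core}

By a \emph{fibration} we mean a subfield $F\subset K$ which contains $\C$ and is algebraically closed in $K$. We write $\bar F$ for its algebraic closure in $\bar K$. A prime divisor $D$ of $X$ is \emph{horizontal} if $\ord_D$ is trivial on $F$. Given $F$ and a finite set $\cH$ of prime divisors of $X$, we call a finite extension of $K$ \emph{admissible} if it is unramified over all horizontal prime divisors outside $\cH$.

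\begin{lemma}\label{trivialize}
There are a dense open subset $U\subset X$, a smooth affine variety $S^\circ$ with function field $F$, and a smooth surjective morphism $f:U\to S^\circ$ with the following properties.
\begin{enumerate}
\item The map $f$ is a topological fiber bundle with connected fibers.
\item For every admissible $L$, there is a connected finite \'etale Galois cover $U_1\to U$ whose function field $K_1$ satisfies $L\subset K_1\bar F$.
\end{enumerate}
These properties persist when $S^\circ$ is shrunk.
\end{lemma}

\begin{proof}
Start with an open set $U$ which avoids $\cH$ and on which $f$ is defined and smooth. After shrinking $S^\circ$, (1) holds by generic topological triviality \cite[Corollaire 5.1]{Verdier}. We may also assume that $U$ contains a subvariety $T$ which is finite and \'etale over $S^\circ$.

Let $L$ be admissible. We may assume that it is Galois. By purity, the normalization of $U$ in $L$ is \'etale over the preimage of a dense open subset of $S^\circ$. Let $U_s$ be a fiber over this subset. Since $\pi_1(U_s)$ is finitely generated, it has a characteristic subgroup $N$ of finite index acting trivially on this cover. The bundle $U\times_{S^\circ}T\to T$ has a section, so the fundamental group of its total space is $\pi_1(U_s)\rtimes\pi_1(T)$. Let $U_1$ be the Galois closure over $U$ of the cover defined by $N\rtimes\pi_1(T)$.

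The normalization of $U_1$ in $LK_1$ restricts to a trivial cover of the general fiber of $U_1\to S^\circ$. Put $F_1=K_1\cap\bar F$ and $F_2=LK_1\cap\bar F$. Counting components of general fibers gives $[F_2:F_1]=[LK_1:K_1]$. As $K_1/F_1$ is a regular extension, we also have $[K_1F_2:K_1]=[F_2:F_1]$. Hence $LK_1=K_1F_2$.
\end{proof}

We recall a theorem of Bogomolov \cite{Bogomolov}, see also \cite[\S2]{Campana}.

\begin{theorem}\label{bogomolov}
An invertible subsheaf $\cL\subset\Omega^p_X$ has Iitaka dimension $\kappa(\cL)\leq p$. If equality holds, then $\cL$ is generically spanned by $d\phi_1\wedge\cdots\wedge d\phi_p$, where the $\phi_i$ are any algebraically independent ratios of sections of a power of $\cL$.
\end{theorem}

Let $\cZ$ be the set of prime divisors of $X$ over which some nonzero spectral form vanishes. By lemma \ref{basic}, it contains the branch divisors of the normalized spectral covers of all ranks.

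\begin{proposition}\label{core}
There is a fibration $F$ with $\trdeg F\leq b(X)$ for which only finitely many members of $\cZ$ are horizontal.
\end{proposition}

\begin{proof}
The fibration $F=K$ has no horizontal divisors. Among the fibrations for which the set $\cH$ of horizontal members of $\cZ$ is finite, choose one with $e=\trdeg F$ minimal. We may assume $e>0$, so that $\cZ$ is infinite. Take $f:U\to S^\circ$ from lemma \ref{trivialize}. All but finitely many $D\in\cZ$ meet $U$ and are not horizontal. Let $D$ be one of these, and let $\eta\in W_X$ vanish over $D$. We claim that $\eta$ belongs to
\[
W'=W_X\cap(\Omega^1_{F/\C}\otimes_F\bar K).
\]

The field of definition of $\eta$ is admissible by lemma \ref{basic}. So it lies in $K_1F_2$, with $K_1$ as in lemma \ref{trivialize} and $F_2$ a finite extension of $F_1=K_1\cap\bar F$. Let $S_i$ be the normalization of $S^\circ$ in $F_i$. Then $S_1$ is the finite \'etale cover which parametrizes the components of the fibers of $U_1\to S^\circ$. Hence
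\[
U_2=U_1\times_{S_1}S_2^{\rm reg}\longrightarrow S_2^{\rm reg}
\]
is a smooth morphism and a fiber bundle with connected fibers. The form $\eta$ is regular and closed on $U_2$. It vanishes along a prime divisor which does not dominate $S_2$, hence along an entire fiber. Its periods therefore vanish on every fiber. On a general fiber it extends to a smooth compactification, by lemma \ref{basic}, and so it is zero there. This proves the claim.

The $\bar K$-span of $W'$ has dimension $r$ with $1\leq r\leq e$. It is defined over $K$, so its determinant defines a saturated invertible subsheaf $\cL\subset\Omega^r_X$. Complete $\eta$ to a basis of this span by elements of $W'$. The wedge product of this basis has nonnegative valuation at every place, and positive valuation at a place over $D$. Its norm is thus a nonzero section of a power of $\cL$ which vanishes on $D$.

Let $F'$ be the algebraic closure in $K$ of the field generated by the ratios of sections of the powers of $\cL$. Then $\trdeg F'=\kappa(\cL)$. All nonzero sections of positive powers of $\cL$ vanish on the same $F'$-horizontal prime divisors. So only finitely many members of $\cZ$ are horizontal for $F'$. By minimality and theorem \ref{bogomolov}, we get $e\leq\kappa(\cL)\leq r\leq e$. Therefore $\kappa(\cL)=r=e$, and $e\leq b(X)$.
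\end{proof}

There is a similar statement without any hypothesis on $X$. We call a spectral datum \emph{planar} if the differences of its sheets span a $\bar K$-vector space of dimension at most two. This is a closed condition on $\cA_{X,n}$. It is automatic if $\dim X\leq2$ or $n\leq3$.

\begin{proposition}\label{planar}
For every $X$ and $n$ there are finitely many pairs $(F,\cH)$, with $\trdeg F\leq2$, such that the field generated by the sheets of any planar $a\in\cA^\heartsuit_{X,n}$ is admissible for one of them.
\end{proposition}

\begin{proof}
By noetherian induction, it suffices to find one pair which works on a dense open subset of a given smooth affine variety $A$ of planar data in $\cA^\heartsuit_{X,n}$. The discriminant
\[
\prod_{i\neq j}(\omega_i-\omega_j)\in\rH^0(X,\Sym^{n(n-1)}\Omega^1_X)
\]
is nonzero and depends algebraically on $a\in A$. Let $B\subset X\times A$ be the divisorial part of its zero locus. After shrinking $A$, the rest of the zero locus has fibers of codimension at least two in $X$. By lemma \ref{basic}, the branch divisors of $a$ are then components of $B_a$. Conversely, some difference of sheets vanishes over each component of $B_a$.

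Choose a finite surjection $q:A\to\bA^m$. The direct image of $B$ on $X\times\bA^m$ is the divisor of a polynomial $P(u)=\sum s_\alpha u^\alpha$, where the $s_\alpha$ are sections of a line bundle $M$ on $X$. The zero set of $P(u)$ is the union of the $B_a$ with $q(a)=u$. In particular $P(u)\neq0$ for all $u$. The $B_a$ are algebraically equivalent, so $M\equiv(\deg q)B_a$.

By lemma \ref{rank}, applied to the span of the differences of the sheets of $a$, the ratios of the $s_\alpha$ lie in a fibration $F$ with $\trdeg F\leq2$. Fix $s_\beta\neq0$. Since $P(u)/s_\beta\in F$, every horizontal component of every $B_a$ is a zero of $s_\beta$. We take for $\cH$ the set of these zeros.
\end{proof}

\section{Cohen-Macaulay spectral covers}

For $a\in\cA^\heartsuit_{X,n}$, the generic fiber of $Y_a$ is \'etale of degree $n$ over $K$. Let $Y_a^\nu$ be the normalization of $X$ in it. We say that a model $X'$ \emph{flattens} $a$ if there are a finite flat morphism $\tilde Y_a\to X'$ and an $X$-morphism $\tilde Y_a\to Y_a^\nu$ which is an isomorphism on generic fibers. By base change, every model dominating $X'$ then flattens $a$ too. If $\dim X\leq2$, then $X$ itself flattens every $a$, because normal surfaces are Cohen-Macaulay.

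\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of any dimension.
\begin{enumerate}
\item If $b(X)\leq2$, there is a model $X'$ which flattens every $a\in\cA^\heartsuit_{X,n}$ for every $n$. The morphism $\sd_{X'}$ is surjective in all ranks.
\item For arbitrary $X$ and $n$, there is a model $X'$ which flattens every planar $a\in\cA^\heartsuit_{X,m}$ with $m\leq n$. The image of $\sd_{X'}$ contains all planar data of rank at most $n$. In particular, $X$ has a model on which the spectral data morphism is surjective in ranks at most three.
\item If $X'$ flattens $a$, then $\tilde Y_a$ is a finite Cohen-Macaulayfication of the spectral cover of $a$ over $X'$. The fiber $\sd_{X'}^{-1}(a)$ contains the Picard stack of $\tilde Y_a$. This in turn contains the Picard stack of $Y_a^\nu$, whose rigidified neutral component is an abelian variety.
\end{enumerate}
\end{theorem}

We will use two standard tools, in the manner of weak semistable reduction \cite{AK}. The first is Kawamata's covering \cite[Theorem 1-1-1]{KMM}. Given a simple normal crossing divisor $\Delta$ on a smooth projective variety and an integer $m\geq1$, there is a smooth finite abelian Galois cover whose ramification indices along $\Delta$ are divisible by $m$. The second is Abhyankar's lemma \cite[Tag 0BRM]{Stacks}. In residue characteristic zero, an extension of discrete valuation rings of ramification index $e$ acquires index one after a normalized finite base change of index divisible by $e$.

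\begin{proposition}\label{flatten}
Let $F$ be a fibration with $\trdeg F\leq2$, and let $\cH$ be a finite set of prime divisors. There is a model $X'$ with the following property. For every admissible $L$, there is a finite flat $X'$-scheme with generic fiber $\Spec(L)$ which maps birationally, over $X$, to the normalization of $X$ in $L$.
\end{proposition}

\begin{proof}
We first construct $X'$. Take $f:U\to S^\circ$ from lemma \ref{trivialize}. Shrink $S^\circ$ so that the closure of the graph of $f$ in $X\times S^\circ$ is flat over $S^\circ$ and $U$ is dense in each of its fibers. By flattening \cite[Th\'eor\`eme 5.2.2]{RG} and resolution, $S^\circ$ has a smooth projective compactification $S$, with simple normal crossing boundary $\Delta$, such that the closure $X_1$ of the graph in $X\times S$ is flat over $S$. Let $X'\to X_1$ be a resolution which is an isomorphism over $U$, with $X'-U$ a simple normal crossing divisor.

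Now let $L$ be admissible. Let $U_1$ and $K_1$ be given by lemma \ref{trivialize} for the Galois closure of $L$. Let $m$ be a common multiple of the multiplicities in the pullback of $\Delta$ to the normalization of $X_1$ in $K_1$. Let $S_2\to S$ be a Kawamata cover for $(\Delta,m)$. The field $K_2=K_1\C(S_2)$ is Galois over $K$, say with group $\Gamma$. Let $Z$ be the normalization of $X_1$ in $K_2$.

We claim that $Z\to S_2$ is smooth at the generic point of every prime divisor $D$ of $Z$. If $D$ dominates $S_2$, this is generic smoothness. Otherwise $D$ dominates a divisor of $S_2$, because $Z\to S_2$ is equidimensional, and we must show that the ramification index is one. Consider the ramification index of $K_1$ over $F$ at this valuation. It is one if the image of $D$ meets $S^\circ$, since then the image of $D$ in $X_1$ meets $U$, and $U_1\to S^\circ$ is smooth. It divides $m$ if $D$ lies over $\Delta$. In both cases Abhyankar's lemma gives the claim.

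Choose a finite extension $F_3$ of $\C(S_2)$ such that $K_2F_3$ contains all conjugates of $L$. The normalization $S_3$ of $S_2$ in $F_3$ is flat over $S_2$, because $\dim S_2\leq2$. So $Z\times_{S_2}S_3$ is finite and flat over the normal variety $Z$, and satisfies Serre's depth condition for normality. By the claim it is smooth over $S_3$ at its points of codimension at most one. It is therefore normal.

It follows that the normalization of $Z$ in $K_2F_3$ is flat over $Z$. The same holds for every intermediate field, since the trace makes the corresponding algebra a direct summand. Thus the integral closure $\cB$ of $\cO_Z$ in $K_2\otimes_KL$ is a $\Gamma$-equivariant locally free sheaf of algebras.

Let $p:Z'\to X'$ be the normalization of $X'$ in $K_2$, and let $\mu:Z'\to Z$ be the natural map. The local Galois groups of $p$ are abelian. Indeed $S_2/S$ is abelian, and $U_1$ is \'etale over the complement of a normal crossing divisor. Over a henselian local ring of $X'$, each local factor of $p_*\cO_{Z'}$ is then a sum of eigenmodules. These are reflexive of rank one, hence free. So $p$ is flat, and
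\[
\cB'=(p_*\mu^*\cB)^\Gamma
\]
is a direct summand of a locally free sheaf. It is a sheaf of algebras with generic fiber $L$. An element of $L$ which is integral over an open subset of $X$ is a $\Gamma$-invariant section of $\cB$ over that subset, and so it gives a section of $\cB'$. Hence $\Spec_{X'}(\cB')$ has the required properties.
\end{proof}

\subsubsection*{Proof of theorem \ref{main}}

We begin with (3). The scheme $\tilde Y_a$ is finite, flat and generically \'etale over a smooth variety. So it is Cohen-Macaulay and reduced, and all its components dominate $X'$. The sheets define a map $Y_a^\nu\to\rT^*_X$, and hence a map
\[
\tilde Y_a\to\rT^*_X\times_XX'\to\rT^*_{X'}.
\]
Generically this is an isomorphism onto the spectral cover, so it factors through the spectral cover.

The direct image of a line bundle on $\tilde Y_a$ is therefore a Higgs bundle with spectral datum $a$. This functor is fully faithful, also in families. Indeed, a morphism between two such Higgs bundles is $\cO_{\tilde Y_a}$-linear over a dense open subset of $X'$, hence everywhere. Pullback of line bundles from $Y_a^\nu$ is fully faithful as well, since the direct image of $\cO_{\tilde Y_a}$ is $\cO_{Y_a^\nu}$ by normality. Finally, the Picard variety of a normal projective variety is an abelian variety.

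The model in (1) is given by propositions \ref{core} and \ref{flatten}, the latter applied to each field factor of the generic fiber of $Y_a$. For (2), we apply proposition \ref{flatten} to the finitely many pairs given by proposition \ref{planar} in ranks at most $n$, and take a model dominating all the resulting ones. To realize an arbitrary datum in (1), or a planar one in (2), we write it as a sum of Galois orbits and take the direct sum of Higgs bundles provided by (3). \qed

\begin{remark}
In contrast with the surface case of \cite{CN1}, the scheme $\tilde Y_a$ depends on choices, and we do not claim that every point of the fiber comes from a sheaf on it. The whole fiber is the stack of maximal Cohen-Macaulay sheaves of generic rank one on the spectral cover itself \cite[Proposition 3.2]{CN1}.
\end{remark}

\section{A local obstruction}

In this section we prepare the singularity which is used in both examples. The idea of obstructing $\sd_X$ by a singularity without maximal Cohen-Macaulay modules of rank one is due to He, Liu and Zhang \cite{HLZ}. The signature obstruction below, and the use of Hirzebruch's surfaces for it, are due to Anghel in the graded case \cite{An1}. Local versions appear in \cite{LChen,OAI}, see the survey \cite{An2}. We only need modules of rank one, for which we include a short proof.

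Let $\Sigma$ be a smooth projective surface with an ample and globally generated divisor $H$ such that
\begin{equation}\label{signature}
H^2<\sigma:=K_\Sigma^2-8\chi(\cO_\Sigma).
\end{equation}
For an example, blow up four general points of $\bP^2$ and take the $(\Z/7)^5$-cover branched along the ten $(-1)$-curves. By \cite{Hirzebruch} it has $c_1^2=125\cdot7^3$ and $c_2=43\cdot7^3$, so $\sigma=13\cdot7^3$. The pencil of lines through each of the four points has a coordinate whose seventh root defines a morphism $\Sigma\to\bP^1$. Let $H$ be the sum of the four fiber classes. Then $7H$ is the pullback of the sum of the four pencils, which is ample of square $12$. So $H^2=12\cdot7^3$.

Let $R=\bigoplus_{m\geq0}\rH^0(\Sigma,mH)$, and let $Y=\Spec(R)$ be the normal cone, with vertex $o$. Three sections of $H$ without common zero define a finite morphism $\pi=(\pi_1,\pi_2,\pi_3):Y\to\bA^3$ of degree $\ell=H^2$.

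\begin{lemma}\label{noMCM}
The analytic local ring $\cO_{Y,o}$ has no maximal Cohen-Macaulay module of rank one.
\end{lemma}

\begin{proof}
Suppose that $M$ is one. Then $\pi_*M$ is free. The map $\pi$ lifts to a finite flat map from the total space of $-H$ to the blow-up of $\bA^3$ at the origin. Let $P$ be the exceptional plane. The reflexive pullback of $M$ is a line bundle $N$ near $\Sigma$. Its direct image $\cF$ is a vector bundle near $P$. It contains the pullback $\cG\simeq\cO^\ell$ of $\pi_*M$ and agrees with it off $P$. Put
\[
Q_j=\frac{\cG\cap\cF(jP)}{\cG\cap\cF((j-1)P)+\cG(-P)\cap\cF(jP)}.
\]
The $Q_j$ are the graded pieces of a finite increasing filtration of $\cG|_P=\cO_P^\ell$. The twists $Q_j(j)$ are the graded pieces of the filtration of $\cF|_P$ by the images of $\cG(-jP)\cap\cF$.

Let $r_j$ and $d_j$ be the rank and degree of $Q_j$. We have $\sum d_j=\sum\ch_2(Q_j)=0$. Subsheaves of $\cO_P^\ell$ have nonpositive degree, so summation by parts gives $\sum jd_j\geq0$. By Riemann-Roch on $P$, the Hilbert polynomial of $\cF|_P$ satisfies
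\[
\chi(\cF|_P(t))=\sum_jjd_j+\frac12\sum_jr_j\Bigl(j+t+\frac32\Bigr)^2-\frac\ell8\ \geq\ -\frac\ell8
\]
for all real $t$. By Riemann-Roch on $\Sigma$, the same polynomial equals $\frac12(N|_\Sigma+tH-K_\Sigma/2)^2-\sigma/8$. Choose $t$ so that the class in parentheses is orthogonal to $H$. The Hodge index theorem then gives $\sigma\leq\ell$, contrary to \eqref{signature}.
\end{proof}

We call a holomorphic germ $\iota:(Y,o)\to\rT^*_{\C^3}$ \emph{obstructing} if its projection to $\C^3$ is finite and the cokernel of $\cO_{\rT^*_{\C^3}}\to\iota_*\cO_Y$ has support of dimension at most one. This condition is open in holomorphic families of germs. Indeed, the cokernels are the fibers of a coherent sheaf, and the fiber dimension of its support is upper semicontinuous.

\begin{lemma}\label{criterion}
Let $a$ be a spectral datum on $X$, and let $\gamma:(\C^3,x)\to X$ be a holomorphic germ. Suppose that near some point of $\rT^*_{\C^3}$ over $x$, the cycle formed by the sheets of $\gamma^*a$ is the image of an obstructing germ, with multiplicity one. Then $\sd_X^{-1}(a)$ is empty.
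\end{lemma}

\begin{proof}
We argue as in \cite[\S2]{HLZ}. A Higgs bundle with datum $a$ pulls back to a sheaf on $\rT^*_{\C^3}$. Its stalk $M$ at the given point is free over $\cO_{\C^3,x}$, being a direct summand of a free module. By the multiplicity assumption, $M$ is a module of generic rank one over the local ring of the reduced image. This ring agrees with $\cO_{Y,o}$ outside codimension two. By Hartogs' theorem, its action on the free module $M$ extends to $\cO_{Y,o}$. This contradicts lemma \ref{noMCM}.
\end{proof}

Let $\delta$ be a reduced homogeneous equation of the branch divisor of $\pi$. The next lemma is a variant of a construction in \cite[\S3]{HLZ} which needs no additional variables.

\begin{lemma}\label{lagrangian}
For a general homogeneous $h\in R$ of large degree, the function $\varphi=\delta h$ satisfies $d\varphi=\sum\xi_j\,d\pi_j$, with $\xi_j\in R$ homogeneous of the same positive degree. The germ $(\pi,\xi)$ is obstructing.
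\end{lemma}

\begin{proof}
Choose a general point on each component of $\delta=0$, with local coordinates $x_1=\delta,x_2,x_3$. At a point above it, $\pi$ has the form $(y^m,x_2,x_3)$, and
\[
d\varphi=\Bigl(h+\frac ym\frac{\partial h}{\partial y}\Bigr)dx_1+x_1\frac{\partial h}{\partial x_2}dx_2+x_1\frac{\partial h}{\partial x_3}dx_3.
\]
So the $\xi_j$ are regular in codimension one, and they lie in $R$. For general $h$, the values of $h$ at the points of the fiber are distinct, and $\partial h/\partial y\neq0$ at each of them. The coefficient of $dx_1$ then generates the algebra of the fiber. Thus $(\pi,\xi)$ is an embedding over the generic points of $\delta=0$.

Over $\delta\neq0$ the map $\pi$ is \'etale. The pairs of distinct points $y,y'$ in one fiber form, up to scaling, a family of dimension two. The two points have distinct images in $\Sigma$. So in large degree, $\xi(y)=\xi(y')$ imposes three independent linear conditions on $h$. For general $h$ no pair satisfies them, and $(\pi,\xi)$ is an embedding over $\delta\neq0$.
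\end{proof}

\section{Threefolds of general type}

In this section we make the obstruction move over a Zariski dense set of points.

\begin{theorem}\label{moving}
There are a smooth projective threefold $X_0$ and an integer $n_0$ with the following property. For every smooth projective variety $X$ with a dominant rational map to $X_0$, and every $n\geq n_0$, there is $a\in\cA^\heartsuit_{X,n}$ with $\sd_X^{-1}(a)=\emptyset$.
\end{theorem}

By theorem \ref{main}, $X_0$ is of general type. Its products with abelian varieties show that theorem \ref{main}(1) fails for $b(X)=\kappa(X)=3$ in every dimension at least three.

We keep the notation of lemma \ref{lagrangian}. Choose a covector $c\neq0$ with $\xi(Y)\not\subset\C c$. Then
\[
\Theta=\pi(\{y\in Y\mid\xi(y)\in\C c\})
\]
is a proper closed cone in $\C^3$. We choose linear coordinates so that $c=(1,1,1)$ and $\Theta$ contains no coordinate axis. For $j=1,2,3$ let $P_j(z)=(z^3+j)/(1+j)$. These cubics have simple nonzero roots, no two of them share a root, and $P_j(1)=1$.

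Let $\epsilon\in\C$ and $s\in\C^3$. Define $C_s\subset Y\times\bA^3\times\bA^3\times\Gm\times\Gm^3$, with coordinates $(y,x,u,t,w)$, by the equations
\begin{gather}
w_j^2=P_j(u_j),\qquad t^2=1+\epsilon\alpha^3,\quad\text{where }\alpha=\varphi(y)+c\cdot\pi(y)+u\cdot(x-\pi(y)),\label{eqZ}\\
u=c+\xi(y),\qquad x_j=\pi_j(y)-s_jt/w_j.\label{eqC}
\end{gather}
Let $\iota_s=(x,u/t):C_s\to\rT^*_{\bA^3}$.

For $(\epsilon,s)$ small, there is a point $o_s\in C_s$ with $y=o$, $w=(1,1,1)$, $t=t_s$ close to $1$, and $x=-t_ss$. By the implicit function theorem, $y$ identifies the germ $(C_s,o_s)$ with $(Y,o)$, holomorphically in $(\epsilon,s)$. For $(\epsilon,s)=0$ the germ of $\iota_s$ is $(\pi,c+\xi)$. We can therefore fix $\epsilon\neq0$ so that $\iota_s$ is obstructing at $o_s$ for all small $s$.

We need to know that no other branch of $C_s$ passes through $\iota_s(o_s)$. We call $s^0\in\C^3$ \emph{general} if none of its projections to the nonzero coordinate subspaces, including $\C^3$, lies in $\Theta$. This is a dense open condition, and it implies that all $s^0_j$ are nonzero.

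\begin{lemma}\label{separation}
Let $s=\lambda s^0$, with $s^0$ general and $\lambda\neq0$ small enough. Every sequence in $C_s$ whose image converges to $\iota_s(o_s)$ converges to $o_s$.
\end{lemma}

\begin{proof}
We pass to subsequences freely, and assume that $t/t_s$ tends to $\tau\in\C\cup\{\infty\}$. By hypothesis $u/t\to c/t_s$. If $\tau=\infty$, then $u_j\to\infty$ and $t/w_j\to0$. So $\pi(y)$ is bounded, hence so are $y$ and $u$, which is absurd. Thus $\tau$ is finite and $\xi(y)\to(\tau-1)c$.

Suppose that $P_i(\tau)=0$. Then $\pi_i(y)\to\infty$, while the other two coordinates of $\pi(y)$ stay bounded. After rescaling $y$ by $1/\pi_i(y)$, we find a limit point over the $i$-th basis vector at which $\xi=0$. This is impossible, as $\Theta$ contains no axis. So $y$ and $w$ converge, and their limits satisfy
\begin{equation}\label{limit}
w_j^2=P_j(\tau)\neq0,\qquad\xi(y)=(\tau-1)c,\qquad\pi_j(y)=\lambda t_ss_j^0(\tau/w_j-1).
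\end{equation}

It remains to show that for small $\lambda$ the only solution of \eqref{limit} is $y=o$, $\tau=w_j=1$. Take solutions along a sequence $\lambda\to0$. At least two of the $\tau/w_j$ stay bounded, so two coordinates of $\pi(y)$ tend to zero. As $\pi(y)\in\Theta$ and $\Theta$ contains no axis, we get $\pi(y)\to0$. Therefore $\tau\to1$ and $w_j\to\pm1$.

If some $w_j$ tends to $-1$, then $-\pi(y)/(2\lambda t_s)\in\Theta$ tends to a nonzero coordinate projection of $s^0$. This is excluded. So all $w_j$ tend to $1$, and $|\pi(y)|=O(|\lambda||\tau-1|)$. By homogeneity, $|\tau-1|=O(|\xi(y)|)=O(|\pi(y)|)$. For small $\lambda$ this forces $\tau=1$, and then $y=o$ and $w_j=1$.
\end{proof}

Let $C'_s$ be the irreducible component of $C_s$ through $o_s$. It is generically finite over $\bA^3$. Its degree is bounded by an integer $n_0$ independent of $s$, because the $C_s$ form a family of finite type. Let $a_s$ be the set of distinct conjugates, over $\C(\bA^3)$, of the form $\omega_s=t^{-1}u\cdot dx$ on $C'_s$.

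\begin{lemma}\label{global}
There is a smooth projective threefold $X_0$, generically finite over $\bP^3$, on which all the $a_s$ are spectral data.
\end{lemma}

\begin{proof}
Let $Z$ be the smooth scheme defined by \eqref{eqZ} alone, with $y\neq o$. It does not depend on $s$. Choose a smooth projective compactification $\bar Z$ on which $x$ extends to a morphism to $\bP^3$. This morphism is smooth over a dense open subset $U\subset\bA^3$. The pairs $(\alpha,t)$ and $(u_j,w_j)$ map $Z$ to elliptic curves. So the form
\[
\beta_s=\frac{d\alpha}t+\sum_js_j\frac{du_j}{w_j}
=\frac{(c+\xi-u)\cdot d\pi}t+\sum_j\Bigl(\frac{x_j-\pi_j}t+\frac{s_j}{w_j}\Bigr)du_j+\frac{u\cdot dx}t
\]
is regular on $\bar Z$. By \eqref{eqC}, it equals $t^{-1}u\cdot dx$ at the points of $C'_s\cap Z$.

Let $\bar C$ be the closure of $C'_s\cap Z$ in $\bar Z$. Then $\omega_s$ is regular on a resolution of $\bar C$. Moreover, over $U$ the image of $\beta_s$ in $\Omega^1_{\bar Z/\bP^3}$ vanishes along $\bar C$. So the $u_j/t$ extend to regular functions on $\bar C\times_{\bP^3}U$. By properness they are integral over $\cO_U$.

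As in \cite{HLZ}, we remove the remaining poles by a ramified cover. Take a log resolution of $\bP^3-U$, and let $X_0$ be a Kawamata cover of it with ramification indices divisible by $n_0!$ along the boundary. The conjugates of $\omega_s$ have nonnegative valuation over every prime divisor of $X_0$ which meets the preimage of $U$. Over the other prime divisors, the composite of $\C(X_0)$ with any conjugate of $\C(\bar C)$ is unramified by Abhyankar's lemma. There lemma \ref{basic}(2) applies.
\end{proof}

\subsubsection*{Proof of theorem \ref{moving}}

After replacing $X_0$ by a generically finite cover, we may assume that it carries a nonzero regular $1$-form $\beta$. Let $X$ dominate $X_0$. The induced rational map to $\bP^3$ is smooth on a dense open subset of $X$, whose image is open.

The points $-t_ss$, for $s$ as in lemma \ref{separation}, include infinitely many points on a general line through the origin. They are therefore Zariski dense. At one of them the map from $X$ has a local holomorphic section $\gamma$. The cycle of $\gamma^*a_s$ is the closure of $\iota_s(C'_s)$, with multiplicity one. By lemma \ref{separation}, near $\iota_s(o_s)$ it is the image of an obstructing germ.

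Enlarge $a_s$ to a datum $a\in\cA^\heartsuit_{X,n}$ by adding distinct general multiples of $\beta$. The new sheets miss $\iota_s(o_s)$, since the covector $c/t_s$ is nonzero. By lemma \ref{criterion}, $\sd_X^{-1}(a)$ is empty. \qed

\section{Special varieties}

In this section we show that one cannot take $X'=X$ in theorem \ref{main}(1).

\begin{theorem}\label{special}
There are a smooth projective variety $X$ with $b(X)=0$ and a datum $a\in\cA^\heartsuit_{X,\ell}$ with $\sd_X^{-1}(a)=\emptyset$.
\end{theorem}

A Kawamata cover may increase $b(X)$. We remove poles instead by the classical device of genus one fibrations with multiple fibers. For another construction of a special variety from a pair with a divisor of multiplicity two, see \cite{OAI2}.

\begin{lemma}\label{double}
Let $T$ be a smooth projective variety, $D$ an effective divisor, and $q\in T-D$. There is a morphism $T'\to T$ of smooth projective varieties, smooth over $q$ and with abelian varieties as general fibers, such that:
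\begin{enumerate}
\item all multiplicities in the pullback of $D$ are even;
\item at the generic point of every prime divisor not contained in $D$, there is a section after an \'etale base change.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be an equation of $D$. Choose $M$ with $2M-D$ and $2M-3D$ very ample. For $0\leq j\leq\dim T$, let $b_j$ and $c_j$ be general sections of these two bundles. The products $b_jc_j$ have no common zero and do not vanish at $q$. Over the complement of the zeros of $g\prod b_jc_j$, take the fiber product of the smooth proper genus one curves
\[
y_j^2=g\,b_jw_j^4+g^3c_j.
\]
Let $T'$ be a smooth projective compactification of it over $T$.

At a prime divisor of $T'$, some $b_jc_j$ is a unit. If the order of $g$ were odd, the two terms on the right would have odd orders, distinct modulo $4$. Their sum could not be a square. This proves (1). At a prime divisor as in (2), $b_j$ or $c_j$ is a unit for each $j$. We take $w_j=\infty$ or $w_j=0$ accordingly, and extend the section by properness.
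\end{proof}

\subsubsection*{Proof of theorem \ref{special}}

\emph{The datum.} Let $L$ be the Galois closure of $\C(Y)$ over $\C(\bA^3)$, with group $G$. Let $\sigma_1,\ldots,\sigma_\ell$ be the embeddings of $\C(Y)$ in $L$. Fix $\epsilon\neq0$ so small that the germ
\begin{equation}\label{germ}
\bigl(\pi,\ \xi/\sqrt{1+\epsilon\varphi^3}\bigr)
\end{equation}
is obstructing. Let $J$ be the elliptic curve $t^2=1+\epsilon z^3$, and write $p_i=(z_i,t_i)$ for the projections of $J^\ell$. The group $G$ acts on $L(J^\ell)$, permuting the $p_i$ as it permutes the $\sigma_i$. Let $K_0$ be the fixed field. The forms $dz_i/t_i$ make up a Galois orbit $a$ over $K_0$.

Complete $h_1=h$ to a basis $h_1,\ldots,h_\ell\in R$ of $\C(Y)$ over $\C(\bA^3)$. Put $\Phi=\delta\sum e_kh_k$ on $Y\times\bA^\ell$, where the $e_k$ are the coordinates of $\bA^\ell$. The equations $z_i=\sigma_i(\Phi)$ make $K_0$ a finite extension of $\C(\bA^3\times\bA^\ell)$. A general point of the corresponding normal cover is a choice of square roots of the $\ell$ values of $1+\epsilon\Phi^3$.

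Near the point $x=0$, $e=(1,0,\ldots,0)$, the square roots close to $1$ define a holomorphic section of this cover. By normality, the cover is \'etale at the corresponding point $q$. On the slice $e=(1,0,\ldots,0)$ through $q$, the forms of $a$ give the germ \eqref{germ}.

\emph{The variety.} Let $W$ be the normalization in $L(J^\ell)$ of the closure of the image of $(x,e,p)$ in $\bP^3\times\bP^\ell\times J^\ell$. Over $\bA^3\times\bA^\ell$, the quotient $W/G$ is the cover just described. For $i\neq j$, let $\Delta_{ij}$ be the Cartier divisor $p_i=p_j$ on $W$. Let $B$ be the pullback from $\bP^3$ of the sum of $\{\delta=0\}$ and the plane at infinity $H_\infty$. Near the points over $q$ we have $\Delta_{ij}\geq B$, because $\delta$ divides $z_i-z_j$. For a valuation $v$ put
\[
\chi_{ij}(v)=\min\bigl(v(\Delta_{ij}),\ \max(0,\,v(B)-v(\Delta_{ij}))\bigr).
\]

The minimum and maximum of two effective Cartier divisors become Cartier after blowing up the sum of their ideals. So after equivariant normalized blow-ups which are trivial over $q$, the terms of the increasing rearrangement of the $\chi_{ij}$ are given by $G$-invariant effective Cartier divisors. Their multiples by $|G|$ descend to the quotient. We obtain a smooth projective variety $X_1$ over $\bP^3$, with function field $K_0$ and containing a neighborhood of $q$, and effective divisors $D_k$ on it. The $D_k$ miss $q$ and lie over $\{\delta=0\}\cup H_\infty$. For every $v$, the numbers $v(D_k)$ are the numbers $|G|\chi_{ij}(v)$ in some order.

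By repeated use of lemma \ref{double}, we get a tower $X\to\cdots\to X_1$, smooth over $q$, such that the pullback to $X$ of every $D_k$ is divisible by $2^m$, where $2^m\geq|G|$.

\emph{The forms are spectral on $X$.} Let $v$ be a place over a prime divisor of $X$ with local equation $\tau$. By construction, no $\chi_{ij}(v)$ lies strictly between $0$ and $1$. Suppose that an element of the inertia group sends $p_i$ to $p_j$, with $j\neq i$. Then $v(\Delta_{ij})>0$. Also $v(B)\geq1$, since $L$ is unramified away from $B$. If $v(\Delta_{ij})$ were less than $1$, we would have $0<\chi_{ij}(v)<1$. Hence $v(\Delta_{ij})\geq1$.

Let $\phi$ be an \'etale coordinate on $J$ at the center of $p_i$. Averaging over the inertia group gives $\phi(p_i)=\phi_0+\tau\phi_1$, where $\phi_0$ and $\phi_1$ are integral at $v$ and $\phi_0$ is fixed by the inertia group. Then $v(d\phi_0)\geq0$. Also $v(\tau\,d\phi_1)\geq0$, as one sees from a Puiseux expansion in $\tau$. Thus $v(dz_i/t_i)\geq0$, and $a\in\cA^\heartsuit_{X,\ell}$. The slice through $q$ lifts locally to $X$, so $\sd_X^{-1}(a)$ is empty by lemma \ref{criterion}.

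\emph{The variety $X$ is special.} Suppose that $\cL\subset\Omega^p_X$ has Iitaka dimension $p>0$. Choose nonzero sections $s_0,\ldots,s_N$ of a power $\cL^r$ whose ratios generate a field $F$ of transcendence degree $p$. By theorem \ref{bogomolov}, $s_i=\psi_i\eta^r$ with $\eta\in\Omega^p_{F/\C}$ and $\psi_i\in\C(X)$. We descend these tensors along the tower $X\to\cdots\to X_1\to\bP^3$.

Let $T'\to T$ be one step. Assume that the $s_i$ are tensors on $T'$, regular outside the preimages of the $D_k$. They are then regular along a general fiber $A$, which is birational to an abelian variety. The bundle $(\Omega^p_{T'})^{\otimes r}|_A$ has a filtration whose graded pieces are direct summands of tensor powers of $\Omega^1_A$. The $s_i$ are proportional, so they have nonzero images in one such piece. Regular tensors on $A$ come from translation invariant tensors, so the ratios $s_i/s_0$ are constant on $A$. Hence $F\subset\C(T)$. Now $\eta$ is regular and nowhere zero along a general $A$, so the $\psi_i$ are constant on $A$ as well. Thus the $s_i$ come from $T$. If $T\neq\bP^3$, they are regular outside the preimages of the $D_k$ by lemma \ref{double}(2), and we can continue.

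We arrive at a nonzero rational tensor $s_0$ on $\bP^3$. It has no pole on $\bA^3-\{\delta=0\}$, because $X_1\to\bP^3$ has a rational section over $L$, and $L$ is unramified there. It is regular at the origin, because $X_1\to\bP^3$ is smooth at $q$. Every component of $\delta=0$ passes through the origin, so $s_0$ is regular on $\bA^3$.

Finally, take a prime divisor of $X$ dominating $H_\infty$. At its generic point, pullback of logarithmic $1$-forms is split injective. As $s_0$ is regular on $X$, it is a section of $\Omega^p_{\bP^3}(\log H_\infty)^{\otimes r}$. This bundle has no nonzero sections, since $\Omega^1_{\bP^3}(\log H_\infty)\simeq\cO(-1)^3$. This contradiction shows that $b(X)=0$. \qed

\end{document}
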